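\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Deformation of singular curves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a partial normalization of a complete integral curve on a smooth complex surface $X$, and assume that the induced map $\varphi\colon C\to X$ is semiregular. Nishinou proved that all the singularities of $\varphi$ can be deformed if a certain system of polynomial equations has a solution satisfying a transversality condition. We give a short proof of this theorem by counting dimensions. The proof shows that the polynomial hypotheses can be replaced by a weaker condition on the base points of the line bundle $\omega_C\otimes\varphi^*\omega_X^{-1}$. It also shows that $\varphi$ has a non-trivial deformation exactly when this bundle has a non-zero section.
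\end{abstract}
\maketitle

\section{Introduction}
It is an old question which singularities of a curve on a surface persist when the curve moves with constant geometric genus. For the plane and some other rational surfaces, it was answered by Arbarello and Cornalba \cite{AC}, Zariski \cite{Z} and Harris \cite{Ha}. Dedieu and Sernesi \cite{DS} give an account of these results and treat surfaces with numerically trivial canonical class. In terms of maps, the first part of the question is the following.

\begin{problem}\label{problem}
Let $\varphi\colon C\to X$ be a map from a complete curve to a smooth surface, birational onto its image. When does $\varphi$ have a deformation which removes the zeros of $d\varphi$, or at least lowers their orders?
\end{problem}

Nishinou \cite{N2} gave a criterion which applies to any surface. He assumes that $\varphi$ is \emph{semiregular}, which means that the pull back
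\[
H^0(X,\omega_X)\to H^0(C,\varphi^*\omega_X)
\]
is surjective. Let $p_1,\dots,p_e$ be the zeros of $d\varphi$, and let $a_j$ be the multiplicity of the branch at $p_j$. From the local expansions of $\varphi$ at these points, he defines polynomial equations $(\star_\eta)$ and a transversality condition (T). His main theorem says that if the equations have a solution satisfying (T), then some deformation of $\varphi$ is non-trivial at every $p_j$. The deformation is constructed order by order. At each step, the leading terms of the obstruction are calculated, and the choices made at lower orders are revised to cancel it.

We prove this theorem without constructing the deformation order by order. Put
\[
L=\omega_C\otimes\varphi^*\omega_X^{-1}.
\]
Semiregularity implies that the image of $\varphi$ moves with at least $h^0(L)$ parameters. At a general member $\varphi_t$ of such a family, the directions of motion give $h^0(L)$ independent sections of the corresponding bundle $L_t$, and these sections vanish on the ramification divisor of $\varphi_t$. By semicontinuity, every section of $L$ vanishes on the limit of this divisor. This gives the following (see Theorem \ref{thm:base} for the precise form).

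\begin{thm}\label{thm:intro}
A semiregular map $\varphi$ has a deformation which lowers the multiplicity at every $p_j$ where some section of $L$ vanishes to order less than $a_j-1$.
\end{thm}

The requirement on $p_j$ is Serre dual to the condition (D) of \cite{N2}. By Euler's identity for weighted homogeneous polynomials, it follows from $(\star_\eta)$ and (T). Thus, Theorem \ref{thm:intro} contains Nishinou's theorem (Theorem \ref{thm:main} below), including the case of a singular domain $C$. It also shows that the additional condition (G), which is checked by computer for small exponents in \cite{N2}, is not needed. In Section \ref{sec:app}, we give this and other consequences.

Both halves of the argument have predecessors. Comparing the dimension of a family with the sections of $L_t$ vanishing on the ramification divisor is the method of Arbarello and Cornalba \cite{AC}, see also \cite[Section 2]{DS}. Semiregularity goes back to Severi, Kodaira and Spencer \cite{KS}, and Bloch \cite{B}. The principle that holomorphic forms annihilate obstructions to deforming maps appears in \cite{R,BF,I,KL}, and in the present setting in \cite{N1} and \cite[Section 2.5]{N2}. We include a proof of the case we need, which, like that of \cite{N1}, rests on contour integrals and Stokes' theorem. Our contribution is the observation that these two ideas, joined by semicontinuity, are enough. No result of \cite{N1,N2} is used.

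\subsection{Notation}\label{subsec:notation}
Spaces and maps are complex analytic. Throughout, $X$ is a smooth surface, not necessarily compact, $C$ is a complete integral curve, and $\varphi\colon C\to X$ is a local embedding outside finitely many smooth points $p_1,\dots,p_e$ of $C$. As in \cite{N2} (see the abstract and the introduction there), $C$ is a partial normalization of $\varphi(C)$. Of this assumption, we use only that $\varphi$ is injective near each $p_j$. We fix coordinates $s_j$ at $p_j$ and $(z_j,w_j)$ at $\varphi(p_j)$ in which $\varphi$ is given by
\[
z_j=s_j^{a_j},\qquad w_j=s_j^{b_j}+O(s_j^{b_j+1}),\qquad 1<a_j<b_j,\quad a_j\nmid b_j.
\]
The ramification divisor of $\varphi$ is $Z=\sum_j(a_j-1)p_j$. The singularities of $C$ are planar. So, $C$ is a local complete intersection, and its dualizing sheaf $\omega_C$ is invertible.

A \emph{deformation} of $\varphi$ consists of a proper flat family $\mathcal C\to\Delta$ over a disc with central fiber $C$, and a map $\Phi\colon\mathcal C\to X$ extending $\varphi$. We write $\varphi_t\colon C_t\to X$ for its members, and we shrink $\Delta$ freely. The deformation is \emph{trivial} if it is isomorphic to $\varphi\circ\mathrm{pr}_1\colon C\times\Delta\to X$.

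We use the curve selection lemma in the following form: if $B'\subsetneq B$ are germs of analytic sets, there is a holomorphic arc $(\Delta,0)\to B$ which maps $\Delta\setminus\{0\}$ into $B\setminus B'$.

\section{Obstructions and periods}

\subsection{Normal bundle of a graph}\label{subsec:graph}
We first replace maps by embedded curves. Choose an embedding $u\colon C\to\PP^n$ with $H^1(C,u^*\mathcal O(1))=0$, and put $T=u^*T_{\PP^n}$. By the Euler sequence, $H^1(C,T)=0$. Embed $C$ in $Y=X\times\PP^n$ by $(\varphi,u)$, and let $N$ be the normal bundle, which has rank $n+1$. Let $(\mathcal H,0)$ be the germ at $C$ of the Douady space of $Y$ \cite{D}. By projection to $X$, an arc in $(\mathcal H,0)$ gives a deformation of $\varphi$.

By adjunction, $\det N=\det T\otimes L$. So, the Riemann--Roch theorem gives
\begin{equation}\label{eq:chi}
\chi(N)=\chi(T)+\chi(L)=h^0(T)+\chi(L).
\end{equation}
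The natural map $T\to N$ and the exterior product give a map $\det T\otimes N\to\det N$, that is, a homomorphism
\[
\rho\colon N\to L=\mathcal Hom(\varphi^*\omega_X,\omega_C).
\]
On the smooth part of $C$, it is the contraction $\rho(v)(\Omega)=\iota_v\Omega|_C$. In coordinates $(z,w)$ on $X$, this reads
\begin{equation}\label{eq:rho}
\rho(v)(dz\wedge dw)=v(z)\,\varphi^*dw-v(w)\,\varphi^*dz.
\end{equation}
In particular, $\rho$ is generically surjective, and its image is contained in $L(-Z)$. The definition of $\rho$ and the formula \eqref{eq:rho} apply equally to the curves $C_y$ for $y\in\mathcal H$ near $0$. We denote the resulting maps by $\rho_y\colon N_y\to L_y$.

We recall the standard deformation theory of a local complete intersection (see \cite[Sections 6, 9 and 11]{H}; the proofs are the same in the analytic case). The tangent space of $\mathcal H$ at $y$ is $H^0(C_y,N_y)$. Let $A'\to A$ be a surjection of Artin local $\CC$-algebras with one dimensional kernel $\CC\epsilon$, and let $C_A\subset Y\times\Spec A$ be a flat deformation of $C$. Its lifts to $A'$ exist locally and form a torsor under $N$. The class of this torsor in $H^1(C,N)$ is the \emph{obstruction class}. If all the obstruction classes lie in a subspace $O\subset H^1(C,N)$, then
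\begin{equation}\label{eq:bound}
\dim(\mathcal H,0)\geq h^0(N)-\dim O.
\end{equation}

\subsection{Obstructions for semiregular maps}

\begin{prop}\label{prop:dim}
If $\varphi$ is semiregular, then $\dim(\mathcal H,0)\geq h^0(T)+h^0(L)$.
\end{prop}

\begin{proof}
Since $\rho$ is generically surjective, $H^1(\rho)\colon H^1(N)\to H^1(L)$ is surjective. We will show that its kernel contains every obstruction class. Then \eqref{eq:bound} and \eqref{eq:chi} give
\[
\dim(\mathcal H,0)\geq\chi(N)+h^1(L)=h^0(T)+h^0(L).
\]
Let $o$ be the obstruction class of $C_A$ for $A'\to A$. The dual of $H^1(L)$ is $H^0(\varphi^*\omega_X)$. By semiregularity, it suffices to show that $\rho(o)$ pairs to zero with $\varphi^*\Omega$ for each holomorphic $2$-form $\Omega$ on $X$.

Take a non-empty finite set $\Sigma\subset C$ containing the singular points of $C$, and put $U=C\setminus\Sigma$. For $x\in\Sigma$, choose a coordinate bidisc centered at $\varphi(x)$ whose first coordinate $z$ is non-constant on every branch of $(C,x)$. On this bidisc, write $\Omega=d\lambda_x$ with $\lambda_x=g_x(z,w)\,dz$. Choose small disjoint neighborhoods $V_x\subset C$ of the points $x$ such that $z$ is a finite map from $V_x$ onto a disc, vanishing only at $x$ and unramified elsewhere. Let $\gamma_x\subset V_x$ be the inverse image of a circle $|z|=\delta$. Up to orientation, $\sum_x\gamma_x$ is the boundary of a compact region in $U$.

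Since $U$ and $V_x$ are Stein, $C_A$ has lifts $U'$ and $V_x'$ over them. On $V_x\setminus\{x\}$, the lift $V'_x$ differs from $U'$ by $\epsilon\xi_x$ for a section $\xi_x$ of $N$, and the cocycle $\{\xi_x\}$ represents $o$. The isomorphism $H^1(\omega_C)\cong\CC$ is given by the sum of residues. Therefore, we have to prove
\begin{equation}\label{eq:goal}
\sum_{x\in\Sigma}\oint_{\gamma_x}\iota_{\xi_x}\Omega=0.
\end{equation}

For $W=U'$ or $V_x'$, define the period $\Pi_x(W)=\oint_{\gamma_x}\lambda_x|_W\in A'$, using a trivialization of $W$ over the smooth Stein curve $V_x\setminus\{x\}$. By Cartan's formula, the variation of the pull back of $\lambda_x$ along a vector field $v$ is
\begin{equation}\label{eq:cartan}
\iota_v\Omega+d(\iota_v\lambda_x).
\end{equation}
This is exact when $v$ is tangent to the curve, so the period does not depend on the trivialization. Taking $v=\xi_x$, we obtain
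\[
\Pi_x(V_x')-\Pi_x(U')=\epsilon\oint_{\gamma_x}\iota_{\xi_x}\Omega.
\]
Thus, \eqref{eq:goal} follows from the next two claims.

First, $\Pi_x(V_x')=0$. Indeed, the map $z$ from $V_x'$ to the product of the disc and $\Spec A'$ is finite and flat, because it is so on the central fiber and $V_x'$ is flat over $A'$. So, the trace $\Tr(g_x)$ is an $A'$-valued holomorphic function on the whole disc, and
\[
\Pi_x(V_x')=\oint_{|z|=\delta}\Tr(g_x)\,dz=0.
\]

Second, $\sum_x\Pi_x(U')=0$. Since $U$ is smooth and Stein, we have $U'\cong U\times\Spec A'$. Let $\psi\colon U\times\Spec A'\to X$ be the induced map. Write $A'$ as a quotient of $R=\CC[[t_1,\dots,t_m]]$. Since $H^1(U,\varphi^*T_X)=0$, we can extend $\psi$ to a formal family of maps $U\to X$ over $R$. Put $\Pi=\sum_x\oint_{\gamma_x}\psi^*\lambda_x\in R$. Its constant term is zero by the first claim. By \eqref{eq:cartan},
\[
\frac{\partial\Pi}{\partial t_i}=\sum_x\oint_{\gamma_x}\Omega\Bigl(\frac{\partial\psi}{\partial t_i},d\psi\Bigr).
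\]
The integrand is a power series whose coefficients are holomorphic $1$-forms on all of $U$, so the right hand side is zero by Stokes' theorem. Hence $\Pi=0$, and so is its image $\sum_x\Pi_x(U')$ in $A'$.
\end{proof}

\section{Deformation of singular branches}

\subsection{Ramification in a family}\label{subsec:ram}
Let $\Phi\colon\mathcal C\to X$ be a deformation of $\varphi$. Outside small neighborhoods of the points $p_j$, each $\varphi_t$ is a local embedding. Near $p_j$, the space $\mathcal C$ is smooth, with coordinates $(s_j,t)$. Let $\mathcal Z$ be the divisor on $\mathcal C$ defined near each $p_j$ by the greatest common divisor of $\partial z_j/\partial s_j$ and $\partial w_j/\partial s_j$ in $\CC\{s_j,t\}$. We can take this greatest common divisor to be a Weierstrass polynomial in $s_j$, of some degree $k_j\leq a_j-1$. After division by it, the two derivatives have no common zero except possibly at the origin. Therefore, for $t\neq0$, the restriction $\mathcal Z|_{C_t}$ is the ramification divisor $Z_t$ of $\varphi_t$, while
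\[
\mathcal Z|_C=\sum_jk_jp_j.
\]

\begin{defn}\label{def:k}
We call $k_j$ the \emph{remaining ramification} of the deformation at $p_j$.
\end{defn}

If $k_j<a_j-1$, then every branch of $\varphi_t$ near $p_j$ has multiplicity less than $a_j$ for $t\neq 0$. In particular, the singularity at $p_j$ is deformed non-trivially.

\subsection{The condition (T) and the equations $(\star_\eta)$}
We recall the hypotheses of \cite[Section 3]{N2}. Fix integers $1<a<b$ with $a\nmid b$. For $\mathbf c=(c_2,\dots,c_a)$, put $S=s(1+\sum_kc_ks^{-k})^{1/a}$. Define polynomials $f_i$ and $F_{-i}$ in $\mathbf c$ by the expansions at $s=\infty$
\begin{equation}\label{eq:fF}
S^b=\sum_{i\geq0}f_i(\mathbf c)s^{b-i},\qquad
\sum_{i\geq1}f_{b+i}(\mathbf c)s^{-i}=\sum_{i\geq1}F_{-i}(\mathbf c)S^{-i}.
\end{equation}
If $c_k$ is given weight $k$, then $f_i$ is weighted homogeneous of degree $i$. For $(a,b)=(a_j,b_j)$, we write $F_{-i}^{(j)}$ for $F_{-i}$.

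\begin{defn}\label{def:T}
For $a>2$, the condition (T) holds at $\tilde{\mathbf c}\in\CC^{a-1}$ if the polynomials
\[
\bar f_{b+i}(\mathbf c)=f_{b+i}(\mathbf c)+\sum_{k=2}^{i-1}\frac{i-k}{a}
\Bigl(c_k-\tilde c_k-\sum_{l=2}^{k-2}\frac{a-l}{a}(c_{k-l}-\tilde c_{k-l})\tilde c_l\Bigr)f_{b+i-k}(\tilde{\mathbf c}),
\]
$1\leq i\leq a-1$, have linearly independent differentials at $\tilde{\mathbf c}$. For $a=2$, it holds if $\tilde{\mathbf c}\neq0$.
\end{defn}

For $\eta\in H^0(C,\varphi^*\omega_X(Z))$, write its polar part at $p_j$ as
\[
\sum_{m=1}^{a_j-1}\eta_{j,m}s_j^{-m}\,\varphi^*(dz_j\wedge dw_j).
\]
Let $M$ be the least common multiple of the integers $b_j+1$, and put
\[
\nu(j,m)=\frac{M}{b_j+1}(b_j+a_j-m),\qquad
\ord(\eta)=\min\{\nu(j,m)\mid\eta_{j,m}\neq0\},
\]
where $\ord(\eta)=\infty$ if $\eta$ has no pole. Let $E_\nu$ be the space of those $\eta$ with $\ord(\eta)\geq\nu$. Let $\mathcal I$ be any set of sections of finite order whose members of order $\nu$ give a basis of $E_\nu/E_{\nu+1}$ for each $\nu$. The set $\mathcal I$ of \cite[Section 3.3]{N2} is of this kind by its construction.

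\begin{defn}\label{def:star}
For $\eta$ of finite order, $(\star_\eta)$ is the following equation for $(\tilde{\mathbf c}^{(j)})_j\in\prod_j\CC^{a_j-1}$:
\[
\sum_{\nu(j,m)=\ord(\eta)}a_j\,\eta_{j,m}\,F^{(j)}_{-(a_j-m)}(\tilde{\mathbf c}^{(j)})=0.
\]
\end{defn}

In \cite{N2}, the coefficient $a_j\eta_{j,m}$ is written as the residue at $p_j$ of the pairing of $\eta$ with $s_j^{-(a_j-m)}\partial_{w_j}$.

\subsection{Main theorem}
The following is the main theorem of \cite[Section 3.4]{N2}.

\begin{thm}[Nishinou]\label{thm:main}
Let $\varphi$ be semiregular. Suppose that the equations $(\star_\eta)$, $\eta\in\mathcal I$, have a common solution $(\tilde{\mathbf c}^{(j)})_j$ such that {\rm (T)} holds at every $\tilde{\mathbf c}^{(j)}$. Then, some deformation of $\varphi$ deforms the singularities at all of $p_1,\dots,p_e$ non-trivially.
\end{thm}

We deduce it, with $k_j<a_j-1$ for all $j$, from the following statement.

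\begin{thm}\label{thm:base}
Every semiregular map $\varphi$ has a deformation whose remaining ramification satisfies
\[
H^0\Bigl(C,L\bigl(-\textstyle\sum_jk_jp_j\bigr)\Bigr)=H^0(C,L).
\]
\end{thm}

\section{Proof of the main theorem}

\subsection{Reduction to Theorem \ref{thm:base}}
By the Riemann--Roch theorem and Serre duality, the two inequalities
\begin{equation}\tag{D}
\begin{gathered}
h^0(\varphi^*\omega_X((a_j-1)p_j))<h^0(\varphi^*\omega_X)+a_j-1,\\
h^0(L(-(a_j-1)p_j))<h^0(L)
\end{gathered}
\end{equation}
are equivalent. The first is the condition (D) at $p_j$ of \cite[Section 5.1]{N2}. By the second, the deformation in Theorem \ref{thm:base} has $k_j<a_j-1$ at each $p_j$ where (D) holds. This is Theorem \ref{thm:intro}. So, the next lemma reduces Theorem \ref{thm:main} to Theorem \ref{thm:base}.

\begin{lem}\label{lem:D}
Under the hypotheses of Theorem \ref{thm:main}, the condition {\rm (D)} holds at every $p_j$.
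\end{lem}

\begin{proof}
For fixed $\nu$, the sum in Definition \ref{def:star}, taken over $\nu(j,m)=\nu$, is a linear form on $E_\nu/E_{\nu+1}$. It vanishes on a basis. Hence $(\star_\eta)$ holds for every $\eta$ of finite order.

Suppose that (D) fails at $p_j$, and drop the index $j$. Then, for each $1\leq m\leq a-1$, there is a section $\eta$ whose only polar term is $s^{-m}$ at this point. Its equation is $F_{-(a-m)}(\tilde{\mathbf c})=0$. Thus, the second series in \eqref{eq:fF} is $O(s^{-a})$ at $\tilde{\mathbf c}$, that is,
\[
f_{b+1}(\tilde{\mathbf c})=\dots=f_{b+a-1}(\tilde{\mathbf c})=0.
\]
If $a=2$, then $f_{b+1}=\binom{b/2}{(b+1)/2}c_2^{(b+1)/2}$ with $b$ odd. So $\tilde{\mathbf c}=0$, contrary to (T).

If $a>2$, the correction terms in Definition \ref{def:T} vanish, so $\bar f_{b+i}=f_{b+i}$. By Euler's identity, the differentials of these polynomials at $\tilde{\mathbf c}$ annihilate the vector $(2\tilde c_2,\dots,a\tilde c_a)$. Then (T) forces $\tilde{\mathbf c}=0$. But $f_{b+i}$ has no linear term, since its weight exceeds $a$. So, (T) fails at $0$ as well.
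\end{proof}

\subsection{Deformations with fixed image}

\begin{lem}\label{lem:fixed}
A deformation $\Phi\colon\mathcal C\to X$ which maps a neighborhood in $\mathcal C$ of some point of $C$ into $\varphi(C)$ is trivial.
\end{lem}

\begin{proof}
Since $C$ is reduced and $\mathcal C$ is flat over $\Delta$, the space $\mathcal C$ is reduced and of pure dimension two near $C$. Any irreducible component of $\mathcal C$ meeting $C$ contains $C$, and $\mathcal C$ is smooth at a general point of $C$. So, we may assume that $\mathcal C$ is irreducible, and then $\Phi(\mathcal C)\subset\varphi(C)$.

For $x\in C$, let $D_x$ be the image of the germ $(C,x)$. Each irreducible component of the germ $(\mathcal C,x)$ is mapped into a single branch of $\varphi(C)$, and it contains a branch of $(C,x)$. Hence $\Phi$ maps $(\mathcal C,x)$ into $D_x$. If $x$ is not one of the $p_j$, then $(C,x)\to D_x$ is an isomorphism. If $x=p_j$, it is the normalization, and $(\mathcal C,x)$ is smooth. In both cases, $\Phi=\varphi\circ r_x$ for a map of germs $r_x\colon(\mathcal C,x)\to(C,x)$.

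Since $\varphi$ is locally injective, $r_x$ is unique and restricts to the identity on $C$. So, these germs glue to a map $r\colon\mathcal C\to C$. The map $(r,t)\colon\mathcal C\to C\times\Delta$ of flat families is the identity on the central fiber, and hence is an isomorphism after shrinking $\Delta$.
\end{proof}

Fix a smooth point $q$ of $C$ other than the $p_j$. Take coordinates $(z,w)$ centered at $\varphi(q)$ in which the image of $(C,q)$ is $w=0$. Near $q$, the function $z$ is a fiber coordinate on the universal curve over $\mathcal H$, and we can write
\[
w=\sum_{i\geq0}\beta_i(y)z^i,\qquad \beta_i\in\mathcal O_{\mathcal H,0},\quad\beta_i(0)=0.
\]
Choose $l$ so that $\beta_0,\dots,\beta_l$ generate the same ideal as all the $\beta_i$, and put
\[
\beta=(\beta_0,\dots,\beta_l)\colon(\mathcal H,0)\to(\CC^{l+1},0).
\]

\begin{cor}\label{cor:fiber}
The germ $\beta^{-1}(0)$ has dimension at most $h^0(T)$.
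\end{cor}

\begin{proof}
The germ at $u$ of the space of maps $u'\colon C\to\PP^n$ has tangent space $H^0(T)$. It maps to $\mathcal H$ by $u'\mapsto(\varphi,u')(C)$. The differential $H^0(T)\to H^0(N)$ is injective, because $T\to N$ is injective at a general point. So, the image is an analytic germ $G$ of dimension at most $h^0(T)$. Along an arc in $\beta^{-1}(0)$, we have $w=0$ near $q$. By Lemma \ref{lem:fixed}, the corresponding deformation of $\varphi$ is trivial, which means that the arc lies in $G$. By curve selection, $\beta^{-1}(0)\subset G$ as sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm:base}}\label{subsec:proof}
By Proposition \ref{prop:dim}, the germ $\mathcal H$ has an irreducible component $B$, taken with its reduced structure, of dimension at least $h^0(T)+h^0(L)$. By Corollary \ref{cor:fiber} and the semicontinuity of fiber dimension, all the fibers of $\beta|_B$ near $0$ have dimension at most $h^0(T)$. Hence, outside a proper analytic subset $B'$, the space $B$ is smooth and $d(\beta|_B)$ has rank at least $h^0(L)$.

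Let $y\in B\setminus B'$ and $v\in T_yB\subset H^0(C_y,N_y)$. By \eqref{eq:rho}, the section $\rho_y(v)$ of $L_y$ vanishes on the ramification divisor $Z_y$ of $C_y\to X$. Near $q$, the same formula gives
\[
\rho_y(v)(dz\wedge dw)=-\sum_{i\geq0}d\beta_i(v)\,z^i\,dz.
\]
Thus, $\rho_y(v)=0$ implies $d\beta(v)=0$, and we obtain
\begin{equation}\label{eq:sections}
h^0(C_y,L_y(-Z_y))\geq\dim\rho_y(T_yB)\geq\dim d\beta(T_yB)\geq h^0(L).
\end{equation}

Choose an arc $(\Delta,0)\to(B,0)$ which maps $\Delta\setminus\{0\}$ into $B\setminus B'$. Let $\Phi\colon\mathcal C\to X$ be the resulting deformation, and let $\mathcal Z$ be the divisor of Section \ref{subsec:ram}. The line bundle $\omega_{\mathcal C/\Delta}\otimes\Phi^*\omega_X^{-1}(-\mathcal Z)$ restricts to $L_t(-Z_t)$ on $C_t$ for $t\neq0$, and to $L(-\sum_jk_jp_j)$ on $C$. By \eqref{eq:sections} and the semicontinuity of $h^0$,
\[
h^0\Bigl(L\bigl(-\textstyle\sum_jk_jp_j\bigr)\Bigr)\geq h^0(L).
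\]
This proves Theorem \ref{thm:base}, and with it Theorems \ref{thm:intro} and \ref{thm:main}.\qed

\begin{rem}
The construction in \cite{N2} uses $\tilde{\mathbf c}^{(j)}$ as the leading coefficients of the deformation of $z_j$. This is not part of the statement of Theorem \ref{thm:main}, and our proof does not prescribe these coefficients. The solution $(\tilde{\mathbf c}^{(j)})_j$ enters only through Lemma \ref{lem:D}.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Condition (D) and deformation to immersions}
In \cite[Section 5.1]{N2}, a deformation is obtained from (D) together with a condition (G) on the pairs $(a_j,b_j)$. The latter is verified there in finitely many cases, and it fails for $(4,6)$. The first part of the following corollary removes it. The second part gives a criterion for the stronger conclusion in Problem \ref{problem}.

\begin{cor}
Let $\varphi$ be semiregular.
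\begin{enumerate}
\item If {\rm (D)} holds at every $p_j$, then $\varphi$ has a deformation which lowers all the multiplicities $a_j$.
\item If no $p_j$ is a base point of $L$, then $\varphi$ deforms to an immersion.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:base} gives $k_j<a_j-1$ in the first case, and $k_j=0$ in the second.
\end{proof}

\subsection{Existence of non-trivial deformations}

\begin{thm}\label{thm:iff}
A semiregular map $\varphi$ has a non-trivial deformation if and only if $H^0(C,L)\neq0$.
\end{thm}

\begin{proof}
If $h^0(L)>0$, the map $\beta$ is not constant on the component $B$ of Section \ref{subsec:proof}. An arc in $B$ along which $\beta$ is not constant gives a deformation which moves the image.

Conversely, assume $H^0(C,L)=0$, and let $\Phi\colon\mathcal C\to X$ be a deformation. Locally, $\mathcal C$ is smooth or is a hypersurface in $X\times\Delta$, so holomorphic $2$-forms on $X$ pull back to sections of $\omega_{\mathcal C}\cong\omega_{\mathcal C/\Delta}$. Thus, the Jacobian of $\Phi$ is a section of $\omega_{\mathcal C/\Delta}\otimes\Phi^*\omega_X^{-1}$. By semicontinuity, $H^0(C_t,L_t)=0$ for small $t$, so the Jacobian vanishes. In the coordinates $(z,t)$ near $q$, this says $\partial w/\partial t=0$. Hence $w=0$ there, and $\Phi$ is trivial by Lemma \ref{lem:fixed}.
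\end{proof}

When all the $a_j$ are equal to $2$, the bundle $L$ has a non-zero section if and only if either some $p_j$ satisfies (D), or $H^0(C,L(-Z))\neq0$. Since $L(-Z)$ is the normal sheaf of $\varphi$ modulo torsion, this is the criterion for double points in \cite[Section 5.2]{N2}. Theorem \ref{thm:iff} extends it to all multiplicities.

\begin{thebibliography}{99}
\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.
\bibitem{B} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972), 51--66.
\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003), 135--210.
\bibitem{DS} T. Dedieu and E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. 61 (2017), 175--212.
\bibitem{D} A. Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966), 1--95.
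\bibitem{Ha} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986), 445--461.
\bibitem{H} R. Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.
\bibitem{I} D. Iacono, \emph{A semiregularity map annihilating obstructions to deforming holomorphic maps}, Canad. Math. Bull. 54 (2011); arXiv:0707.2454.
\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013), 1025--1050.
\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{A theorem of completeness of characteristic systems of complete continuous systems}, Amer. J. Math. 81 (1959), 477--500.
\bibitem{N1} T. Nishinou, \emph{Obstructions to deforming maps from curves to surfaces}, J. Math. Soc. Japan 76 (2024), 51--71.
\bibitem{N2} T. Nishinou, \emph{Deformation of singular curves on surfaces}, arXiv:2310.14039.
\bibitem{R} Z. Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995), 309--328.
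\bibitem{Z} O. Zariski, \emph{Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes}, Amer. J. Math. 104 (1982), 209--226.
\end{thebibliography}

\end{document}
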